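# The class of the identity in the boundary algebra of a triangle building

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

A purely infinite algebra has no trace, but its $K$-theory can still measure the identity modulo an integer. Let $\Gamma$ be an $\widetilde A_2$ group of order $q$, that is, a group acting simply transitively and in a type rotating way on the vertices of a triangle building of order $q$. Let $\Omega$ be the boundary of the building. Robertson and Steger proved that $\mathcal A_\Gamma=C(\Omega)\rtimes\Gamma$ is simple and nuclear [13: Theorem 5.1]. They later showed that it is classified by its $K$-groups together with the class $[1]\in K_0$ [14]. In [15] they conjectured that the order $m$ of $[1]$ is always
$$m_0=\frac{q-1}{\gcd(3,q-1)}.$$
The general estimate was $m_0\mid m\mid q^2-1$, which decides the question only for $q=2$.

We show that the Euler characteristic is divisible by the *square* of $m$. More generally, for a torsion free cocompact lattice on a building of type $\widetilde A_n$, the $n$-th power of the order of $[1]$ divides $\chi(\Gamma)$. (See §3.) For $\widetilde A_2$ groups a refinement of this has the following consequences. (See §5.)

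* Suppose that $q+1$ is divisible neither by $8$ nor by the square of an odd prime. Then the conjecture holds for every torsion free $\widetilde A_2$ group of order $q$. If also $q\not\equiv1\pmod 3$, it holds for every $\widetilde A_2$ group of order $q$.
* For every $q$, the conjecture holds for all triangle presentations invariant under a Singer group, and for all $\widetilde A_2$ groups generated by elements of finite order.

The conjecture is not settled here in full. Theorem 5.1 gives necessary conditions on a counterexample. One of the cases left open is $q=7$, $m=4$. In §5.2 we construct a vertex transitive lattice, with vertex stabilizers of order $19$, in which exactly this happens. So the conjecture does not extend to vertex transitive lattices, and the bound of §3 is attained.

## 1. Background

Let $\Gamma$ act properly and cocompactly on a thick locally finite affine building $\Delta$ with boundary $\Omega$. Write $\mathcal A_\Gamma=C(\Omega)\rtimes\Gamma$, and let $m$ be the order of $[1]$ in $K_0(\mathcal A_\Gamma)$. Simplicity, pure infiniteness and nuclearity have recently been established in this generality by Ciobotaru and Le Bars [4]. For $\widetilde A_2$ groups we shall use the following facts.

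**Proposition 1.1.** *Let $\Gamma$ be an $\widetilde A_2$ group of order $q$.*

(a) [13], [14], [15] *The algebra $\mathcal A_\Gamma$ is separable, simple, nuclear and purely infinite. It satisfies the Universal Coefficient Theorem and has finitely generated $K$-groups.*

(b) [15: Propositions 8.2 and 8.3] *$m_0\mid m\mid q^2-1$.*

(c) [7: §3] *If the triangle presentation is invariant under a Singer group, that is, a cyclic collineation group acting regularly on the points, then $m\mid q-1$.*

Part (c), due to King and Robertson, proves the conjecture for Singer invariant presentations when $q\not\equiv1\pmod3$. Vdovina [20] had treated the groups of Tits type under the same restriction. The conjecture was checked by computer for all the groups with $q=2,3$ and for selected groups of larger order [15], [7]. For torsion free cocompact lattices of type $\widetilde A_n$, Robertson [11] proved that $m\mid\chi(\Gamma)$ if $n\le2$. He also proved that $m$ divides $n_0(q^2-1)$, or $n_0(q-1)$ if $n$ is odd, where $n_0$ is the number of vertex orbits. Bounds in terms of the covolume for other types are in [12].

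A *measure* will mean a finitely additive function on the clopen subsets of $\Omega$, with values in an abelian group. Its *mass* is its value on $\Omega$.

**Lemma 1.2.** *Let $r$ be a positive integer dividing $m$, where every $r$ is allowed if $m=\infty$.*

(a) *There is a $\Gamma$-invariant measure $\mu$ with values in $\mathbb Q/\mathbb Z$ and mass $1/r$. If $r$ is a power of $3$, its values may be taken in $\mathbb Z[1/3]/\mathbb Z$.*

(b) *There is a rational measure $\nu$ of mass $1$ such that $\gamma\nu-\nu$ has values in $r\mathbb Z$ for all $\gamma\in\Gamma$.*

**Proof.** Both target groups in (a) are divisible, so $[1]\mapsto1/r$ extends to a homomorphism on $K_0(\mathcal A_\Gamma)$. Let $\mu(U)$ be its value on $[1_U]$. This is invariant because $1_U$ and $1_{\gamma U}$ are unitarily equivalent.

The group $C(\Omega,\mathbb Z)$ is free abelian, so $\mu$ lifts to a rational measure. After adding an integer multiple of a point mass, the lift has mass $1/r$. Multiply it by $r$ to obtain $\nu$. $\square$

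## 2. Groups acting on trees

The following version of the argument of [11: §1] is the model for §3. Let $\Gamma$ act freely and cocompactly on a tree. For adjacent vertices $v,w$, let $U(v,w)$ be the set of ends whose ray from $v$ passes through $w$. Let $(\nu_v)$ be measures of mass $1$ with $\nu_{\gamma v}=\gamma\nu_v$. Since $U(v,w)$ and $U(w,v)$ are complementary,
$$\det\begin{pmatrix}\nu_v(U(v,w))&\nu_v(U(w,v))\\ \nu_w(U(v,w))&\nu_w(U(w,v))\end{pmatrix}=\nu_v(U(v,w))+\nu_w(U(w,v))-1 .$$
Summed over the edges of the quotient graph, this gives the number of vertices minus the number of edges. Now take the $\nu_v$ to be translates of the measure in Lemma 1.2(b). The two rows are then congruent modulo $m$, and so $m\mid\chi(\Gamma)$.

In dimension $n$ the determinant has $n+1$ mutually congruent rows, and each additional row supplies another factor $m$.

## 3. The class of the identity and the Euler characteristic

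### 3.1 Buildings of type $\widetilde A_n$

Let $\Delta$ have type $\widetilde A_n$, $n\ge2$, and order $q$. Each vertex has a type $\tau(v)\in\mathbb Z/(n+1)$. The link of $v$ is a projective geometry, whose subspaces of linear dimension $k$ are the neighbours of type $\tau(v)+k$. Put $N_k=(q^k-1)/(q-1)$. The link has $N_{n+1}$ points, and $v$ lies in $N_1N_2\cdots N_{n+1}$ chambers. We write a chamber as $c=(v_0,\dots,v_n)$ with $\tau(v_{j+1})=\tau(v_j)+1$, reading indices modulo $n+1$.

Let $\Gamma$ act properly and cocompactly by type rotating automorphisms, and write $\Gamma_\sigma$ for the stabilizer of a simplex $\sigma$. The Euler characteristic is given by the standard formula (see [18], [11])
$$\chi(\Gamma)=\sum_{\sigma\bmod\Gamma}\frac{(-1)^{\dim\sigma}}{|\Gamma_\sigma|}=\frac{\operatorname{vol}\Gamma}{n+1}\prod_{i=1}^n(1-q^i),\qquad \operatorname{vol}\Gamma=\sum_{v\bmod\Gamma}\frac1{|\Gamma_v|}.\tag{1}$$

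### 3.2 Partitions of the boundary

Let $S^v(\omega)$ be the sector based at $v$ which represents $\omega\in\Omega$. Let $p(v,\omega)$ be the vertex of type $\tau(v)+1$ in its base chamber. The clopen sets
$$U(v,w)=\{\omega: p(v,\omega)=w\}$$
partition $\Omega$ as $w$ runs over the points of the link of $v$. For a chamber $c=(v_0,\dots,v_n)$, put $U_j=U(v_j,v_{j+1})$.

**Lemma 3.1.** (a) *The sets $U_0,\dots,U_n$ partition $\Omega$.*

(b) *For $0\le j\le n$, the set $U_j$ is the union of exactly $q^j$ of the sets $U(v_0,w)$.*

(c) *Let $c$ run over the $q+1$ chambers containing a fixed face, so that only $v_j$ varies. Then $V=U_{j-1}\cup U_j$ does not change, and the $q+1$ sets $U_{j-1}$ partition $V$.*

**Proof.** Given $c$ and $\omega$, some apartment contains $c$ and a sector representing $\omega$ [16: Lemma 9.4]. Identify its vertices with $\mathbb Z^{n+1}/\mathbb Z(1,\dots,1)$ so that $v_{j+1}=v_j+e_j$, where $e_0,\dots,e_n$ is the standard basis. The sectors $S^v(\omega)$ based in this apartment are translates of one another. So there is an index $k$ with $p(v,\omega)=v+e_k$ for all its vertices $v$. Hence $\omega\in U_j$ exactly when $j=k$, which proves (a).

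In the link of $v_0$, the point $v_0+e_k$ lies in the subspace $v_j$ exactly when $k<j$. Thus $\omega\in U_j$ if and only if $p(v_0,\omega)$ lies in $v_{j+1}$ but not in $v_j$. Here $v_0$ stands for the zero subspace and $v_{n+1}$ for the whole space. There are $q^j$ such points, which proves (b).

In (c), the sets $U_i$ with $i\ne j-1,j$ do not change, and $V$ is the complement of their union. The $q+1$ sets $U_{j-1}$ are disjoint subsets of $V$. If $\omega\in U_j$, then $v_j'=v_{j-1}+e_j$ also spans a chamber with the given face, and $\omega\in U(v_{j-1},v_j')$. So these sets cover $V$. $\square$

### 3.3 A determinant formula

For rational measures $\rho_0,\dots,\rho_n$ define
$$D_c(\rho_0,\dots,\rho_n)=\det\big(\rho_i(U_j)\big)_{0\le i,j\le n}.$$
The next lemma says that $c\mapsto D_c$ is harmonic. Harmonic cochains of this kind are familiar from the work of Schneider and Stuhler on Drinfeld's space [17].

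**Lemma 3.2.** *For fixed $\rho_0,\dots,\rho_n$, the sum of $D_c(\rho_0,\dots,\rho_n)$ over the chambers containing a given face of codimension one is zero.*

**Proof.** Use the notation of Lemma 3.1(c). Add column $j-1$ to column $j$, which becomes $(\rho_i(V))_i$. Now only column $j-1$ depends on $c$, and its sum over $c$ is also $(\rho_i(V))_i$. $\square$

A family of measures $(\nu_v)$, indexed by the vertices, is *equivariant* if $\nu_{\gamma v}=\gamma\nu_v$ for all $\gamma\in\Gamma$.

**Proposition 3.3.** *For every equivariant family of rational measures of mass $1$,*
$$\sum_{c\bmod\Gamma}\frac{D_c(\nu_{v_0},\dots,\nu_{v_n})}{|\Gamma_c|}=\chi(\Gamma).\tag{2}$$

**Proof.** A cyclic relabelling of $c$ permutes rows and columns alike, so the left side is well defined. Call it $\Phi(\nu)$.

We first show that $\Phi$ is constant. Let $(\delta_v)$ be an equivariant family of mass $0$. Then $\Phi(\nu+t\delta)$ is a polynomial in $t$. Its derivative at $0$ is
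$$\sum_{v\bmod\Gamma}\frac1{|\Gamma_v|}\ \sum_{c=(v,v_1,\dots,v_n)}D_c(\delta_v,\nu_{v_1},\dots,\nu_{v_n}).\tag{3}$$
Fix $v=v_0$. Form the square matrix whose rows are the values of $\delta_v,\nu_{v_0},\dots,\nu_{v_n}$ on $\Omega,U_0,\dots,U_n$. It is singular, by Lemma 3.1(a), and its first column is $(0,1,\dots,1)$. Expansion along this column gives
$$D_c(\delta_v,\nu_{v_1},\dots,\nu_{v_n})=\sum_{i=1}^n(-1)^{i+1}D_c(\delta_v,\nu_{v_0},\dots,\widehat{\nu_{v_i}},\dots,\nu_{v_n}).$$
The measures in the $i$-th term depend only on the face of $c$ which omits $v_i$, and this face contains $v$. Group the chambers containing $v$ according to that face. By Lemma 3.2 the $i$-th terms sum to zero. Thus (3) vanishes for all $\nu$ and $\delta$, and $\Phi$ is constant.

To find its value, choose a family with $\nu_v(U(v,w))=1/N_{n+1}$ for every point $w$ of the link of $v$. Such a family is obtained by making a choice at one vertex in each orbit and averaging over its stabilizer. By Lemma 3.1(b), the matrix $(\nu_{v_i}(U_j))$ is $N_{n+1}^{-1}$ times the circulant with first row $(1,q,\dots,q^n)$. That circulant has determinant $(1-q^{n+1})^n$. Hence $D_c=(1-q)^n/N_{n+1}$ for every $c$. Also
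$$\sum_{c\bmod\Gamma}\frac1{|\Gamma_c|}=\frac{\operatorname{vol}\Gamma}{n+1}\,N_1\cdots N_{n+1}.$$
The product of these two numbers is (1). $\square$

**Theorem 3.4.** *Let $\Gamma$ act properly, cocompactly and by type rotating automorphisms on a thick locally finite building of type $\widetilde A_n$, $n\ge 2$. Let $s$ be a common multiple of the orders of the stabilizers of vertices and chambers. Then $m$ is finite and*
$$\chi(\Gamma)\in m^n\,\mathbb Z[1/s].$$
*In particular, if $\Gamma$ is torsion free then $m^n$ divides $\chi(\Gamma)$.*

**Proof.** Let $r\mid m$, and take $\nu$ as in Lemma 1.2(b). For one vertex $v$ in each orbit, let $\nu_v$ be the average of $\nu$ over $\Gamma_v$, and extend equivariantly. Every difference $\nu_v-\nu_w$ then has values in $r\mathbb Z[1/s]$.

In the matrix $(\nu_{v_i}(U_j))$, replace the first column by the sum of all the columns, which is a column of ones. Then subtract the first row from the others. This exhibits $D_c$ as an $n\times n$ determinant with entries in $r\mathbb Z[1/s]$. By (2), $\chi(\Gamma)\in r^n\mathbb Z[1/s]$. Since $\chi(\Gamma)\ne0$, this cannot hold for all $r$. So $m$ is finite, and we take $r=m$. $\square$

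## 4. Measures and triangle presentations

### 4.1 The relations

We recall the description of $\widetilde A_2$ groups from [2]. Let $P$ be the point set of a projective plane of order $q$, and let $N=q^2+q+1$. Let $\lambda$ be a bijection from points to lines. A *triangle presentation* is a set $\mathcal T\subset P^3$ which is closed under cyclic permutations. It contains exactly one triple $(x,y,z)$ for each pair with $y\in\lambda(x)$, and no other triples. The group is
$$\Gamma=\langle P\mid xyz=1\text{ for }(x,y,z)\in\mathcal T\rangle .$$
Its Cayley graph is the $1$-skeleton of $\Delta$, and the generators have type $1$.

An element of finite order stabilizes a simplex. If it is nontrivial, it fixes no vertex and so rotates a chamber. Thus every such element has order $3$, and $\Gamma$ has torsion exactly when $\mathcal T$ contains a *constant* triple $(x,x,x)$.

For a function $f$ on $P$, write
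$$Af(x)=\sum_{y\in\lambda(x)}f(y),\qquad A^{\mathsf T}f(y)=\sum_{x:\ y\in\lambda(x)}f(x).$$
Let $\mu$ be an invariant measure of mass $\varepsilon$, and put $f(x)=\mu(U(1,x))$. Parts (a) and (c) of Lemma 3.1 give
$$\sum_{x\in P}f(x)=\varepsilon,\qquad f(x)+f(y)+f(z)=\varepsilon\ \text{ on }\mathcal T,\qquad f+Af=\varepsilon.\tag{4}$$
These are the defining relations of the group $A_{\mathcal T}$ of King and Robertson [7: §3].

Reversing the cyclic order of the types gives a second family of sets $U'(v,w)$, where $\tau(w)=\tau(v)-1$. The function $f'(x)=\mu(U'(1,x^{-1}))$ satisfies (4) with $A^{\mathsf T}$ in place of $A$.

**Lemma 4.1.** *If $(x,x,x)\in\mathcal T$ then $f(x)=f'(x)$.*

**Proof.** The element $x$ rotates the chamber $(v_0,v_1,v_2)=(1,x,x^2)$. The sets $U_j$ partition $\Omega$, and so do the sets $U'_j=U'(v_{j+1},v_j)$. Also $U_j\cap U_j'=\emptyset$, because a sector meeting both descriptions would have two opposite walls. By invariance, $\alpha=\mu(U_j\cap U'_{j+1})$ and $\beta=\mu(U_j\cap U'_{j+2})$ do not depend on $j$. Therefore $f(x)=\mu(U_0)=\alpha+\beta=\mu(U_0')=f'(x)$. $\square$

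### 4.2 A quadratic identity

For $\widetilde A_2$ groups, Theorem 3.4 has a direct proof which also controls the primes $2$ and $3$. Put
$$K=3\chi(\Gamma)=(q-1)^2(q+1)=N(q-2)+3.$$
The identity (5) below was suggested by the relation $c_1^2=9\chi$ for the surfaces which Mumford attached to $p$-adic lattices [9].

**Proposition 4.2.** *Suppose that $f:P\to\mathbb Q/\mathbb Z$ satisfies* (4) *with $\varepsilon=1/r$. Then*

(a) *$r^2\mid K$;*

(b) *if $r$ is even, $2r^2\mid K$;*

(c) *if $f(x)=1/(3r)$ whenever $(x,x,x)\in\mathcal T$, then $3r^2\mid K$.*

**Proof.** Lift $f$ to a rational function with sum exactly $1/r$, and let $F$ be $r$ times this lift. Then $\sum F=1$. By (4), the numbers
$$c_t=F(x)+F(y)+F(z)-1\quad(t=(x,y,z)\in\mathcal T),\qquad u_x=F(x)+AF(x)-1\quad(x\in P)$$
all lie in $r\mathbb Z$.

Each point occurs $q+1$ times in each position of $\mathcal T$, and two distinct points lie on one line. Hence $\langle AF,AF\rangle=q\langle F,F\rangle+1$, and
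$$\sum_tc_t^2=3(q+1)\langle F,F\rangle+6\langle F,AF\rangle+(N-6)(q+1),$$
$$\sum_xu_x^2=(q+1)\langle F,F\rangle+2\langle F,AF\rangle+1-2(q+2)+N .$$
Also $\sum c_t=(3-N)(q+1)$ and $\sum u_x=q+2-N$. It follows that
$$\sum_tc_t^2-3\sum_xu_x^2=K,\qquad \sum_tc_t-3\sum_xu_x=-K.\tag{5}$$

The first identity proves (a). An integer has the same parity as its square, so (5) shows that $K/r^2\equiv K/r\pmod2$. If $r$ is even then $K/r=r(K/r^2)$ is even, which proves (b).

The nonconstant triples fall into cyclic orbits of size three, on which $c_t$ is constant. Under the hypothesis of (c), a constant triple has $F(x)\in\frac13+r\mathbb Z$ and so $c_t\in3r\mathbb Z$. Therefore $3r^2$ divides $\sum c_t^2$, and (c) follows. $\square$

### 4.3 The prime $3$

**Proposition 4.3.** *Let $q\equiv1\pmod3$, and let $3^v$ be the largest power of $3$ dividing $q-1$. If $3^v\mid m$, then $\Gamma$ has torsion and has a cyclic quotient of order $3^{v+1}$.*

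**Proof.** Put $r=3^v$ and $a=1/(3r)$. Take $\mu$ as in Lemma 1.2(a), with values in $\mathbb Z[1/3]/\mathbb Z$ and mass $\varepsilon=3a$. Since $3r^2\nmid K$, no solution of (4) with this $\varepsilon$ can satisfy the hypothesis of Proposition 4.2(c). In particular $\mathcal T$ contains a constant triple.

The functions $g=f-a$ and $g'=f'-a$ sum to zero on each triple, so they define homomorphisms $\Gamma\to\mathbb Z[1/3]/\mathbb Z$. They satisfy
$$\sum g=\sum g',\qquad g+Ag=(1-q)a,\qquad g'+A^{\mathsf T}g'=(1-q)a.$$
Summing $g'$ over the triples which begin with a given point gives $(q+1)g'+Ag'+A^{\mathsf T}g'=0$. Hence $qg'+Ag'=(q-1)a$.

Suppose that $\Gamma$ has no cyclic quotient of order $3^{v+1}$. Then $(q-1)g'=0$, and so $g'+Ag'=(q-1)a$. Division by $2$ is unique in $\mathbb Z[1/3]/\mathbb Z$, so we may define
$$f''=a+\tfrac12(g-g').$$
This function sums to $3a$ on each triple, and $f''+Af''=(q+2)a+(1-q)a=3a$. Moreover $\sum f''=Na=3a$, because $N-3=(q-1)(q+2)$ is divisible by $3^{v+1}$. So $f''$ satisfies (4). By Lemma 4.1, $f''(x)=a$ for every constant triple $(x,x,x)$. This contradicts the first paragraph. $\square$

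**Remark.** Both $f$ and $f'$ are needed here. King and Robertson conjectured in [7: §3] that $\varepsilon$ has order $m_0$ in $A_{\mathcal T}$ for every Singer invariant $\mathcal T$. For torsion free groups this follows from their bounds and Proposition 4.2(c). In general it fails, for every prime power $q\equiv1\pmod3$.

To see this, take the Singer difference set in $\mathbb Z/N$, which is invariant under multiplication by $q$. It has $q+1$ elements, so it contains exactly two of the three fixed points $0,\pm N/3$. Translate it by a fixed point to obtain an invariant difference set $D$ containing $0$. Then $\sum_{d\in D}d=\pm N/3\not\equiv0\pmod 3$. The triples $(x,x+d,x+d+qd)$, $d\in D$, form a Singer invariant triangle presentation. For the appropriate sign,
$$f(x)=\frac1{3(q-1)}\pm\frac x3$$
satisfies (4) with $\varepsilon=1/(q-1)$. Nevertheless $[1]$ has order $m_0$ in $K_0$, by Corollary 5.2 below.

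## 5. The order of the class of the identity

### 5.1 $\widetilde A_2$ groups

We now combine these results.

**Theorem 5.1.** *Let $\Gamma$ be an $\widetilde A_2$ group of order $q$. The order of $[1]$ in $K_0(C(\Omega)\rtimes\Gamma)$ is*
$$m=3^\delta\,k\,\frac{q-1}{\gcd(3,q-1)},$$
*where $k\ge1$ and $\delta\in\{0,1\}$ have the following properties.*

(a) *$k^2\mid q+1$. If $k$ is even, then $2k^2\mid q+1$. If $3\mid k$ and $\Gamma$ is torsion free, then $3k^2\mid q+1$.*

(b) *$\Gamma$ has a cyclic quotient of order $3k$.*

(c) *If $\delta=1$, then $q\equiv1\pmod3$, the group $\Gamma$ has torsion, and $\Gamma$ has a cyclic quotient of order $3^{v+1}$, where $3^v$ is the largest power of $3$ dividing $q-1$.*

**Proof.** By Proposition 1.1(b), $m=jm_0$ for an integer $j$. Lemma 1.2 gives a solution $f$ of (4) with $\varepsilon=1/m$, so $m^2\mid(q-1)^2(q+1)$ by Proposition 4.2(a).

If $q\not\equiv1\pmod3$, this says that $j^2\mid q+1$, and we put $k=j$, $\delta=0$. If $q\equiv1\pmod3$, it says that $j^2\mid9(q+1)$. Since $3\nmid q+1$, we then have $j=3^\delta k$ with $\delta\le1$ and $k^2\mid q+1$. The rest of (a) follows from parts (b) and (c) of Proposition 4.2. Part (c) is Proposition 4.3.

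For (b), the function $g=f-1/(3m)$ defines a homomorphism from $\Gamma$ onto a finite cyclic subgroup of $\mathbb Q/\mathbb Z$. This subgroup contains $g(x)+Ag(x)=(1-q)/(3m)$. If $q\not\equiv1\pmod3$, that element has order $3k$. Otherwise its order is divisible by $k$, which is prime to $3$, and we combine $g$ with the type homomorphism onto $\mathbb Z/3$. $\square$

**Corollary 5.2.** *The class $[1]$ has order exactly $(q-1)/\gcd(3,q-1)$ in each of the following cases.*

(i) *$q\not\equiv1\pmod3$, and $q+1$ is divisible neither by $8$ nor by the square of an odd prime.*

(ii) *$\Gamma$ is torsion free, and $q+1$ is not divisible by $8$, by $27$, or by the square of a prime $\ell\ge5$.*

(iii) *$\Gamma$ is generated by elements of finite order.*

(iv) *The triangle presentation is invariant under a Singer group.*

**Proof.** In cases (i) and (ii), parts (a) and (c) of the theorem give $k=1$ and $\delta=0$. In case (iii) the abelianization of $\Gamma$ has exponent $3$, so parts (b) and (c) apply.

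In case (iv), if $\mathcal T$ contains one constant triple then it contains them all, and (iii) applies. Otherwise $\Gamma$ is torsion free and $\delta=0$. Then $km_0\mid q-1$ by Proposition 1.1(c). Since $3\nmid k$ when $q\equiv1\pmod3$, this forces $k=1$. $\square$

**Corollary 5.3.** *In each of these cases, the Cuntz algebra $\mathcal O_{r+1}$ embeds unitally in $\mathcal A_\Gamma$ if and only if $m_0\mid r$. Also $M_r(\mathcal A_\Gamma)\cong\mathcal A_\Gamma$ if and only if $\gcd(r,m_0)=1$.*

**Proof.** We use Proposition 1.1(a). In a purely infinite simple algebra, nonzero projections with the same class in $K_0$ are equivalent [5]. So the embedding exists exactly when $r[1]=0$.

By the Kirchberg–Phillips theorem [10], the isomorphism exists exactly when some automorphism of $K_0$ takes $[1]$ to $r[1]$. This requires $\gcd(r,m_0)=1$. Conversely, if $\gcd(r,m_0)=1$, multiply the finite torsion summand of $K_0$ by an integer which is prime to its order and congruent to $r$ modulo $m_0$. $\square$

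**Remarks.** 1. The projective plane need not be Desarguesian, and $\Gamma$ need not be linear. For example, case (i) covers all $\widetilde A_2$ groups of orders $5$, $9$ and $11$. Case (ii) covers all torsion free groups whose order is a prime power below $49$, other than $7,23,31,47$.

2. The smallest cases not decided by Theorem 5.1 are $q=4$, for groups with torsion and a quotient $\mathbb Z/9$, and $q=7$.

### 5.2 A vertex transitive lattice of order $7$

For $q=7$ the conjectured order is $2$, while Theorem 5.1 also allows $k=2$. This second possibility occurs once vertex stabilizers are permitted.

**Theorem 5.4.** *There is a triangle building of order $7$ with a type rotating, vertex transitive group $\Gamma$ whose vertex stabilizers have order $19$, such that $[1]$ has order $4$ in $K_0(\mathcal A_\Gamma)$.*

Here $\chi(\Gamma)=96/19$, and $4$ is the largest integer whose square divides $96$. The construction uses complexes of groups, in the manner of Essert [6].

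**Proof.** *The lattice.* The set $D=\{1,6,7,9,19,38,42,49\}$ is a planar difference set in $\mathbb Z/57$. Let $I$ be the incidence graph of the plane with lines $D+w$. The group $H=3\mathbb Z/57$, of order $19$, acts freely on $I$. The set $D$ has $3,4,1$ elements congruent to $0,1,2$ modulo $3$, respectively. So in $H\backslash I$ the line class $2-i$ is joined to the point class $j$ by $B_{ij}$ edges, where
$$B=(B_{ij})_{0\le i,j\le2}=\begin{pmatrix}4&1&3\\1&3&4\\3&4&1\end{pmatrix}.$$

Let $Y$ be the complex with one vertex, three oriented edges $y_0,y_1,y_2$, and eight triangles with boundary words
$$y_0y_0y_1,\qquad y_0y_0y_2\ \text{(three times)},\qquad y_1y_1y_2\ \text{(three times)},\qquad y_1y_2y_2 .$$
The edge $y_j$ follows $y_i$ at exactly $B_{ij}$ corners. Hence the link of the vertex is isomorphic to $H\backslash I$.

Put the group $H$ at the vertex and trivial groups elsewhere, with twisting elements given by the covering $I\to H\backslash I$. The cocycle conditions are vacuous in dimension two, so this is a complex of groups. Its local development at the vertex is the cone over $I$. Since $I$ has girth $6$, the complex is nonpositively curved when the triangles are equilateral. It is therefore developable [1: III.$\mathcal C$.4.17].

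Its universal cover $\Delta$ is a simply connected triangle complex, all of whose links are copies of $I$. The orientations of the edges define types in $\mathbb Z/3$. By the local characterization of buildings [16: Chapter 4], $\Delta$ is a triangle building of order $7$. The fundamental group $\Gamma$ rotates types and has quotient $Y$. Its vertex stabilizers are conjugate to $H$, and it acts freely on edges and chambers.

*An invariant measure.* Work in $\mathbb Q/\mathbb Z$, and put $\varepsilon=3/4$. Define $f$ on the edges of $\Delta$ to be $3/4$ over $y_0$, and $1/4$ over $y_1$ and $y_2$. Direct addition, using the symmetric matrix $B$, shows that:

* $f$ sums to $\varepsilon$ around each chamber, and over the edges leaving each vertex;
* $f$ sums to $\varepsilon-f(x)$ over the eight edges which follow an edge $x$ in a chamber, and also over the eight which precede it.

A *corner* is a pair $(a,b)$ of consecutive edges of a chamber. Let $\Omega(a,b)$ be the set of $\omega$ whose sector from the common vertex of $a$ and $b$ begins with that chamber. Define
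$$h(a,b)=f(a)+f(b)+3/32 .$$
Since $6f=1/2$ on every edge,
$$\sum_bh(a,b)=7f(a)+\varepsilon+3/4=f(a),\qquad\text{and similarly}\qquad\sum_ah(a,b)=f(b).$$

Let $(a,b,x)$ be a chamber. The set $\Omega(a,b)$ is the disjoint union of the sets $\Omega(c,d)$, where $(c,x)$ and $(c,d)$ are corners with $c\ne b$ and $d\ne x$. (See [13: §3.4] or [11: §2].) This decomposition moves the base vertex along $b$. The function $h$ respects it, since
$$\sum_{c\ne b}\sum_{d\ne x}h(c,d)=\big(\varepsilon-f(x)-f(b)\big)-\big(f(x)-h(b,x)\big)=h(a,b).$$
By symmetry, $h$ also respects the decomposition which moves the base vertex back along $a$.

Fix a vertex $o$. Sort the boundary points $\omega$ according to the base corner of the subsector of $S^o(\omega)$ at position $(k,l)$. This partitions $\Omega$ into sets $\Omega(a,b)$. Increasing $k$ or $l$ by one refines the partition by one of the two decompositions. These partitions generate all clopen sets, so $h$ defines a measure $\mu$ of mass $\varepsilon$.

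Now consider any corner $(a,b)$, at a vertex $v$. The sectors $S^v(\omega)$ and $S^o(\omega)$ have a common subsector. By compactness, a sufficiently fine decomposition of $\Omega(a,b)$ based at $v$ consists of sets belonging to the partitions based at $o$. Therefore $\mu(\Omega(a,b))=h(a,b)$ for every corner, and $\mu$ is $\Gamma$-invariant. Thus the order of $1$ in the coinvariants $C(\Omega,\mathbb Z)_\Gamma$ is divisible by $4$.

*Passage to $K_0$.* The action on $\Omega$ is amenable [8]. By Tu's theorem [19], the Baum–Connes assembly map for $\Gamma$ with coefficients in $C(\Omega)$ is therefore an isomorphism. The building is a classifying space for proper actions. Its skeleton filtration gives a spectral sequence converging to $K_*(\mathcal A_\Gamma)$, with
$$E^1_{p,*}=\bigoplus_{\sigma\bmod\Gamma,\ \dim\sigma=p}K_*\big(C(\Omega)\rtimes\Gamma_\sigma\big).$$
A vertex stabilizer permutes freely the chambers at its vertex. Hence every $\Gamma_\sigma$ acts freely on $\Omega$, so that $C(\Omega)\rtimes\Gamma_\sigma$ has $K_1=0$ and $K_0=C(\Omega,\mathbb Z)_{\Gamma_\sigma}$. The odd rows vanish and $p\le2$, so the spectral sequence degenerates at $E^2$. Consequently the natural map from $E^2_{0,0}=C(\Omega,\mathbb Z)_\Gamma$ to $K_0(\mathcal A_\Gamma)$ is injective, and $4\mid m$.

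*The upper bound.* Theorem 3.4, with $s=19$, shows that $m$ is $4$ times a power of $19$. For an edge $x=(v,w)$, let $[x]\in K_0$ be the class of the projection $1_{U(v,w)}$. By Lemma 3.1(c), $[x]$ plus the classes of the edges following $x$ in a chamber equals $[1]$. Sum this over the $57$ edges $x$ entering a vertex. Each orbit contains $19$ entering and $19$ leaving edges, so we obtain $9[1]=57[1]$. Hence $m\mid48$, and $m=4$. $\square$
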